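\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb, mathrsfs}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newcommand\CA{{\mathscr A}}
\newcommand\CB{{\mathscr B}}
\newcommand\CM{{\mathscr M}}
\newcommand\BBC{{\mathbb C}}
\newcommand\BBK{{\mathbb K}}
\newcommand\BBZ{{\mathbb Z}}
\newcommand\fp{{\mathfrak p}}
\newcommand\codim{\operatorname{codim}}
\newcommand\Der{\operatorname{Der}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\pdeg{\operatorname{pdeg}}
\newcommand{\one}{{1\!\!1}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{question}[equation]{Question}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}

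\begin{document}

\title[Canonical Multiderivations in Arbitrary Codimension]
{Inductive Freeness of Canonical Multiderivations in Arbitrary Codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ziegler attached a free multiarrangement to each hyperplane of a free
arrangement $\CA$. Hoge and R\"ohrle determined when it is inductively free
for reflection arrangements, and later showed that it is inductively free
whenever $\CA$ is. We define a canonical multiplicity $\kappa_X$ on the
restriction $\CA^X$ for every flat $X$ and extend both results.

Let $\CA$ be a restriction of the reflection arrangement of an irreducible
complex reflection group other than $E_6$, $E_7$, $E_8$, $G_{33}$, $G_{34}$.
We show that $(\CA^X,\kappa_X)$ is free for every $X$, and that it is
inductively free precisely when $\CA^X$ is. For arbitrary arrangements, we show
that inductive freeness passes from $\CA$ to $(\CA^X,\kappa_X)$ for every
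modular flat $X$. The latter is a case of a restriction theorem for
inductively free multiarrangements.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\CA$ be a free arrangement in a vector space $V$ and let $H\in\CA$.
Ziegler \cite[Thm.~11]{Z} proved that the restriction $\CA^H$ is a free
multiarrangement when each $Y\in\CA^H$ is given the multiplicity
$\kappa(Y)=|\CA_Y|-1$. Its derivations are obtained by restricting those
derivations of $\CA$ which are parallel to $H$. We start by extending this
construction to all flats. Write $S=S(V^*)$ and regard vectors as constant
derivations of $S$.

\begin{defn}
\label{def:kappa}
Let $\CA$ be free and $X\in L(\CA)$. Let $I\subseteq S$ be the ideal of $X$,
and put $R:=S/I$ and
\[
N_X:=I\cdot D(\CA_X)+S\cdot X .
\]
Each $\theta\in N_X$ induces a derivation $\theta|_X$ of $R$. For
$Y=\ker\alpha_Y\in\CA^X$, the \emph{canonical multiplicity} $\kappa_X(Y)$ is the
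largest $m$ such that $\theta|_X(\alpha_Y)\in\alpha_Y^mR$ for all
$\theta\in D(\CA_Y)\cap N_X$.
\end{defn}

If $X$ is a hyperplane, then $\kappa_X$ is Ziegler's multiplicity $\kappa$,
see Proposition \ref{prop:modular}. Also $\kappa_V$ is the simple multiplicity
$\one$. For reflection arrangements of Coxeter groups and of monomial groups,
closed formulas for $\kappa_X$ are given in Proposition \ref{prop:coxeter} and
Lemma \ref{lem:kappamonomial}.

Hoge and R\"ohrle \cite[Thm.~1.4]{HR18} classified the complex reflection
arrangements for which $(\CA^H,\kappa)$ is inductively free. They subsequently
found a general theorem behind the positive cases and, together with Wiesner,
extended the classification to restrictions of reflection arrangements. These
results can be summarized as follows.

\begin{theorem}
\label{thm:known}
Let $\CA$ be an arrangement and $H\in\CA$.
\begin{itemize}
\item[(i)] \textup{(\cite[Cor.~1.5]{HR18}, \cite[Cor.~1.8]{HRW})}
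Suppose that $\CA$ is the reflection arrangement of an irreducible complex
reflection group, or a restriction of one. Then $(\CA^H,\kappa)$ is inductively
free if and only if $\CA^H$ is.
\item[(ii)] \textup{(\cite[Thm.~1.3]{HR24})}
If $\CA$ is inductively free, then $(\CA^H,\kappa)$ is inductively free.
\end{itemize}
\end{theorem}

\begin{question}
\label{qu:main}
For which flats $X$ does Theorem \ref{thm:known} remain true with
$(\CA^X,\kappa_X)$ in place of $(\CA^H,\kappa)$?
\end{question}

Some hypothesis is needed. In Example \ref{ex:graph}, $\CA$ and $\CA^X$ are
supersolvable and $X$ has codimension $2$, yet $(\CA^X,\kappa_X)$ is not even
free. Our first main result says that for reflection groups, with five possible
exceptions, no condition on $X$ is required.

\begin{theorem}
\label{thm:reflection}
Let $W$ be an irreducible complex reflection group, let $\CA$ be $\CA(W)$ or a
restriction of $\CA(W)$, and let $X\in L(\CA)$. If $W$ is of type $E_6$, $E_7$,
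$E_8$, $G_{33}$ or $G_{34}$, assume that $\codim X\le1$ or $\dim X\le 2$.
Then $(\CA^X,\kappa_X)$ is free. It is inductively free if and only if $\CA^X$
is inductively free.
\end{theorem}

Here $\codim X$ is taken in the ambient space of $\CA$. The case $\codim X=1$ is
Theorem \ref{thm:known}(i), which we quote. The new content lies in the infinite
families, where all codimensions are covered. Together with the list of
inductively free restrictions in \cite[Thm.~1.2]{AHR}, the theorem gives the
following classification. For a hyperplane $X$ it specializes to
\cite[Thm.~1.4]{HR18}. The arrangements $\CA^k_p(r)$ are recalled in
\S\ref{ssect:refl}.

\begin{corollary}
\label{cor:list}
Let $W$ and $X$ be as in Theorem \ref{thm:reflection}, with $\CA=\CA(W)$. Then
$(\CA^X,\kappa_X)$ is inductively free exactly in the following cases:
\begin{itemize}
\item[(i)] $\CA$ is inductively free;
\item[(ii)] $X\ne V$ and $\dim X\le3$;
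\item[(iii)] $W=G(r,r,\ell)$ and $\CA^X\cong\CA^k_p(r)$ with $k\ge p-2$.
\end{itemize}
\end{corollary}

We do not decide inductive freeness for the remaining flats of the five groups
named in Theorem \ref{thm:reflection}. For the Coxeter arrangements of type
$E_6$, $E_7$ and $E_8$, Proposition \ref{prop:coxeter} at least shows that
$(\CA^X,\kappa_X)$ is always free.

Our second main result extends Theorem \ref{thm:known}(ii) over an arbitrary
field, both to higher codimension and to multiarrangements.

\begin{defn}
\label{def:split}
Let $(\CA,\mu)$ be a multiarrangement in $V$ and let $X\subseteq V$ be a
subspace. For $Y\in\CA^X$ put
\[
\mu^X(Y):=\sum_{H\in\CA,\ H\cap X=Y}\mu(H).
\]
A derivation is \emph{parallel} to $X$ if it lies in $S\cdot X$. We call $X$
\emph{split} for $(\CA,\mu)$ if $D(\CA,\mu)$ has a homogeneous basis containing
$\dim X$ derivations parallel to $X$. Such a basis is called \emph{adapted}.
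\end{defn}

\begin{theorem}
\label{thm:split}
If $(\CA,\mu)$ is inductively free and $X$ is split for $(\CA,\mu)$, then
$(\CA^X,\mu^X)$ is inductively free.
\end{theorem}

There are two combinatorial conditions which force splitting. A flat $X$ is
\emph{modular} if $X+Z\in L(\CA)$ for all $Z\in L(\CA)$. Following \cite{AK}, a
hyperplane $H\in\CA$ is \emph{locally heavy} if $\mu(H)\ge\mu^H(Y)$ for all
$Y\in\CA^H$ with $|\CA_Y|\ge3$.

\begin{corollary}
\label{cor:modular}
\begin{itemize}
\item[(i)] Let $X$ be a modular flat of a free arrangement $\CA$. Then
$\kappa_X(Y)=|\CA_Y|-|\CA_X|$, and $(\CA^X,\kappa_X)$ is free. Its exponents
are obtained from $\exp\CA$ by removing the non-zero exponents of $\CA_X$.
If $\CA$ is inductively free, then so is $(\CA^X,\kappa_X)$.
\item[(ii)] If $(\CA,\mu)$ is inductively free and $H$ is locally heavy, then
$(\CA^H,\mu^H)$ is inductively free.
\end{itemize}
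\end{corollary}

Every hyperplane is modular. So part (i) contains Ziegler's theorem and Theorem
\ref{thm:known}(ii), neither of which is used in its proof. Plain freeness in
part (ii) is due to Abe and K\"uhne \cite{AK}.

Several ideas used here come from earlier work. Lemma \ref{lem:filtration} is a
variant of the free filtrations of \cite[\S3]{HR18}, and combining such
filtrations with an inductive chain is the method of \cite{HR24}. Split
hyperplanes correspond to the ``good summands'' of \cite{AK}. Bernardi and
Douvropoulos \cite{BD} have constructed free multiplicities on all restrictions
of Weyl arrangements from root-theoretic data. We therefore claim no priority
for the freeness assertion in Proposition \ref{prop:coxeter}, whose purpose here
is to identify $\kappa_X$. The integral formulas in \S\ref{ssect:monomial} are
those of Feigin, Wang and Yoshinaga \cite{FWY}, with the exponents in the
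integrand allowed to differ. For equal exponents, freeness goes back to
\cite{HMRS}, and the multiplicities arising in type $A$ are known to be free by
\cite{ANN}.

Section \ref{sect:prelim} collects the results we quote and describes
$D(\CA^X,\kappa_X)$ as a kernel. In Section \ref{sec:filtrations} we treat
filtrations and split subspaces, and show that modular flats of free
arrangements are split. The main results are proved in Section
\ref{sec:proofs}. Apart from quoted results, nothing depends on machine
computation.

\section{Recollections and Preliminaries}
\label{sect:prelim}

\subsection{Multiarrangements}
We use the notation of \cite{OT}. Let $V=\BBK^\ell$ and let $S_+$ be the
maximal graded ideal of $S$. All arrangements are central. For any subspace
$X$, let $\CA_X$ be the set of $H\in\CA$ containing $X$, and let
$\CA^X=\{H\cap X\mid H\in\CA\setminus\CA_X\}$. For a multiplicity
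$\mu:\CA\to\BBZ_{\ge0}$, write $\mu_X$ for its restriction to $\CA_X$, and
\[
Q(\CA,\mu)=\prod_{H\in\CA}\alpha_H^{\mu(H)},\qquad
D(\CA,\mu)=\{\theta\in\Der(S)\mid\theta(\alpha_H)\in\alpha_H^{\mu(H)}S
\text{ for all }H\in\CA\}.
\]
Hyperplanes of multiplicity $0$ are ignored. Derivations are graded by
polynomial degree. The module $D(\CA,\mu)$ is reflexive. If it is free, then so
is each $D(\CA_X,\mu_X)$, see \cite{ATW07}. The symbol $\doteq$ denotes equality
up to a non-zero scalar.

\begin{theorem}[{\cite[Thm.~8]{Z}}]
\label{thm:saito}
For $\theta_1,\dots,\theta_\ell\in D(\CA,\mu)$, the determinant
$\det(\theta_i(x_j))$ is divisible by $Q(\CA,\mu)$. The $\theta_i$ form a basis
if and only if $\det(\theta_i(x_j))\doteq Q(\CA,\mu)$.
\end{theorem}

In particular, a free multiarrangement is determined by any basis of its module
of derivations. We also need the following standard fact.

\begin{lemma}
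\label{lem:index}
Let $M\subseteq M'$ be graded free $S$-modules of rank $n$, and suppose that the
determinant of the inclusion is a non-zero linear form $\alpha$. Then $M'$ has a
homogeneous basis $\theta_1,\dots,\theta_n$ such that
$\alpha\theta_1,\theta_2,\dots,\theta_n$ is a basis of $M$.
\end{lemma}

\begin{proof}
If the inclusion has corank $k$ modulo $S_+$, then its determinant lies in
$S_+^k$. Hence $k=1$. So $n-1$ members $\theta_2,\dots,\theta_n$ of a
homogeneous basis of $M$ extend to a homogeneous basis $\theta_1,\dots,\theta_n$
of $M'$. Modulo $\theta_2,\dots,\theta_n$, the remaining basis element of $M$ is
$f\theta_1$, where $f\doteq\alpha$.
\end{proof}

\subsection{Inductive Freeness}
Let $H\in\CA$ with $\mu(H)>0$. The \emph{deletion} $(\CA,\mu')$ is obtained by
lowering $\mu(H)$ by $1$. For $Y\in\CA^H$, the module $D(\CA_Y,\mu_Y)$ has a
homogeneous basis consisting of a basis of $Y$, one derivation divisible by
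$\alpha_H$, and one further derivation. The degree of the last one is the
\emph{Euler multiplicity} $\mu^*(Y)$ of \cite{ATW08}. It depends only on
$(\CA_Y,\mu_Y)$, so forming $(\CA^H,\mu^*)$ commutes with localization.
Moreover $\one^*=\one$.

\begin{theorem}[{\cite[Thms.~0.4, 0.6]{ATW08}}]
\label{thm:ATW}
Suppose that $(\CA,\mu)$ and $(\CA,\mu')$ are free. Then restriction to $H$ maps
$D(\CA,\mu)$ onto $D(\CA^H,\mu^*)$, and the latter is free with
$\exp(\CA^H,\mu^*)\subseteq\exp(\CA,\mu)$. If $\theta_1,\dots,\theta_\ell$ is a
homogeneous basis of $D(\CA,\mu')$ such that
$\alpha_H\theta_1,\theta_2,\dots,\theta_\ell$ is a basis of $D(\CA,\mu)$, then
$\theta_2|_H,\dots,\theta_\ell|_H$ is a basis of $D(\CA^H,\mu^*)$.
\end{theorem}

\begin{defn}[{\cite[Def.~0.9]{ATW08}}]
\label{def:indfree}
Empty multiarrangements are \emph{inductively free}. Recursively, a non-empty
$(\CA,\mu)$ is inductively free if, for some $H$, both $(\CA,\mu')$ and
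$(\CA^H,\mu^*)$ are inductively free and
$\exp(\CA^H,\mu^*)\subseteq\exp(\CA,\mu')$.
\end{defn}

Such multiarrangements are free, by \cite[Thm.~0.8]{ATW08}. For $\mu=\one$ this
is the usual notion for simple arrangements. Every multiarrangement of rank at
most $2$ is inductively free, by \cite[Cor.~7]{Z}.

\begin{theorem}[{\cite[Thm.~1.3]{HRS}}]
\label{thm:local}
Every localization of an inductively free multiarrangement is inductively free.
\end{theorem}

\subsection{Reflection Arrangements}
\label{ssect:refl}
Whenever reflection groups are discussed, $\BBK=\BBC$. All restrictions of
reflection arrangements are free, see \cite{OT, OT93, HR13}. For $r\ge2$ and
$T\subseteq\{1,\dots,\ell\}$, let $\CA^T_\ell(r)$ be defined by
\[
\prod_{u\in T}x_u\prod_{u<v}(x_u^r-x_v^r).
\]
Up to isomorphism it depends only on $k=|T|$, and is then denoted by
$\CA^k_\ell(r)$. Every restriction of $\CA(G(r,e,n))$ is of this form,
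\cite[\S6.4]{OT}. Put $\xi_j:=\sum_u x_u^{jr+1}\partial_u$ for $j\ge-1$. Then
$\xi_j\in D(\CA^T_\ell(r))$ for $j\ge0$. By Theorem \ref{thm:saito},
cf.~\cite[Prop.~6.85]{OT}, a basis of this module is
\begin{equation}
\label{eq:basis}
\xi_0,\ \dots,\ \xi_{\ell-2},\quad
\psi:=\frac{x_1^r\cdots x_\ell^r}{\prod_{u\notin T}x_u}\,\xi_{-1}.
\end{equation}
In particular, all exponents are at most $r(\ell-1)+1$.

\begin{theorem}[{\cite{AHR}} for $r\ge3$, {\cite{JT}} for $r=2$]
\label{thm:AHR}
The arrangement $\CA^k_\ell(r)$ is inductively free if and only if $r=2$ or
$k\ge\ell-2$.
\end{theorem}

Let $\Omega^1=\Der(S)^*$ be the module of polynomial $1$-forms, with the $dx_i$
in degree $0$.

\begin{theorem}[Abe--Yoshinaga]
\label{thm:AY}
Let $\CA$ be an irreducible Coxeter arrangement with Coxeter number $h$. There
is an isomorphism $\Phi:D(\CA)^*\to D(\CA)$ which raises degrees by $h$ and maps
$\Omega^1$ onto $D(\CA,2\cdot\one)$.
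\end{theorem}

Indeed, by \cite[Thm.~10]{AY} with $k=1$, a single map of degree $-h$ takes
$\Der(S)$ isomorphically to $D(\CA,2\cdot\one)^*$ and $D(\CA)$ isomorphically
to $D(\CA)^*$. The map $\Phi$ is the inverse of its transpose.

\subsection{The Canonical Multiplicity of a Flat}
Keep the notation of Definition \ref{def:kappa} and put
\[
E:=D(\CA)/I D(\CA),\qquad K(\CA,X):=(D(\CA)\cap N_X)/I D(\CA)\subseteq E.
\]
A submodule is \emph{saturated} if the quotient by it is torsion-free. Two
saturated submodules of rank $p$ which share $p$ independent elements are equal.

\begin{proposition}
\label{prop:kernel}
Let $\CA$ be free and $X\in L(\CA)$.
\begin{itemize}
\item[(i)] The $R$-module $K(\CA,X)$ is saturated in $E$ and has rank $\dim X$.
Restriction to $X$ maps it isomorphically onto $D(\CA^X,\kappa_X)$.
\item[(ii)] Let $Y\in\CA^X$. Suppose that $\CA_Y=\CA_1\times\CA_2$ in
$V=V_1\oplus V_2$, where $Y\subseteq V_2$ and $X=X_1\oplus Y$ for a line
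$X_1\subseteq V_1$. Then $K(\CA_1,X_1)$ is generated by one homogeneous element,
and its degree is $\kappa_X(Y)$.
\end{itemize}
\end{proposition}

\begin{proof}
The module $D(\CA_X)$ is free and has $S\cdot X$ as a direct summand. Hence
$D(\CA_X)/N_X$ is a free $R$-module. As $K:=K(\CA,X)$ is the kernel of
$E\to D(\CA_X)/N_X$, it is saturated and reflexive. The modules $D(\CA)$ and
$D(\CA_X)$ agree after localizing at $I$. So over the fraction field of $R$,
the module $K$ is spanned by $X$. Thus $K$ has rank $\dim X$, and restriction
is injective on $K$.

In (ii), $K(\CA_1,X_1)$ is therefore isomorphic to a non-zero graded submodule
of $\Der(\BBK[\alpha_Y])$. It is thus generated by one homogeneous element, of
degree $m$ say. The modules $D(\CA_Y)$ and $N_X$ decompose along
$V_1\oplus V_2$, which gives
\[
K(\CA_Y,X)=\bigl(R\otimes_{\BBK[\alpha_Y]} K(\CA_1,X_1)\bigr)\oplus R\cdot Y .
\]
The image of this module in $\Der(R)$ is $\alpha_Y^mR\cdot X_1\oplus R\cdot Y$.
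Hence $m=\kappa_X(Y)$, proving (ii). A decomposition as in (ii) always exists,
with $V_2=Y$.

It remains to compare the image of $K$ with $D(\CA^X,\kappa_X)$. Both are
reflexive, so it suffices to do this at each prime $\fp$ of height $1$ in $R$.
If $\fp=(\alpha_Y)$ with $Y\in\CA^X$, we may replace $\CA$ by $\CA_Y$, and
equality was just shown. Otherwise we may replace $\CA$ by $\CA_X$, and both
localizations are $\Der(R)_\fp$.
\end{proof}

\section{Filtrations and Split Subspaces}
\label{sec:filtrations}

The following lemma is used for both main theorems. In \cite[\S3]{HR18}, the
role of $\theta_1$ is played by the Euler derivation.

\begin{lemma}
\label{lem:filtration}
Let $\nu\le\lambda$ be multiplicities on an arrangement $\CB$, with $(\CB,\nu)$
inductively free. Let $\theta_1,\dots,\theta_p$ be a homogeneous basis of
$D(\CB,\nu)$ such that $\theta_2,\dots,\theta_p\in D(\CB,\lambda)$. Suppose that
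for each $Y\in\CB$ with $\nu(Y)<\lambda(Y)$, the derivations
$\theta_2|_Y,\dots,\theta_p|_Y$ form a basis for an inductively free
multiarrangement in $Y$. Then $(\CB,\lambda)$ is inductively free.
\end{lemma}

\begin{proof}
For $\nu\le\tau\le\lambda$, Theorem \ref{thm:saito} shows that
\[
\frac{Q(\CB,\tau)}{Q(\CB,\nu)}\,\theta_1,\ \theta_2,\ \dots,\ \theta_p
\]
is a basis of $D(\CB,\tau)$. Pass from $\nu$ to $\lambda$ by raising one
multiplicity at a time. When the multiplicity of $Y$ is raised, the Euler
restriction has basis $\theta_2|_Y,\dots,\theta_p|_Y$, by Theorem
\ref{thm:ATW}. So it is inductively free, and its exponents occur among those of
the deletion.
\end{proof}

Now let $(\CA,\mu)$ be free, and let $X$ be a subspace of dimension $p$ and
codimension $q$. Consider the natural map of graded free $S$-modules
\[
\pi:D(\CA,\mu)\longrightarrow F:=D(\CA_X,\mu_X)/S\cdot X .
\]
Its kernel consists of the members of $D(\CA,\mu)$ parallel to $X$.

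Let $Y\in\CA^X$, and let $\beta\in V^*$ satisfy $X\cap\ker\beta=Y$. If $\theta$
is parallel to $X$ and $H\cap X=Y$, then $\theta(\alpha_H)$ is a non-zero scalar
multiple of $\theta(\beta)$. Consequently
\begin{equation}
\label{eq:div}
Q_Y:=\prod_{H\cap X=Y}\alpha_H^{\mu(H)}\quad\text{divides}\quad\theta(\beta)
\qquad\text{for all }\theta\in\ker\pi .
\end{equation}
In particular, $\theta|_X\in D(\CA^X,\mu^X)$ for such $\theta$.

\begin{lemma}
\label{lem:split}
The subspace $X$ is split if and only if $\pi$ is surjective. In that case, any
homogeneous lifts of a homogeneous basis of $F$, together with any homogeneous
basis of $\ker\pi$, form an adapted basis. If
$\psi_1,\dots,\psi_q,\theta_1,\dots,\theta_p$ is an adapted basis with the
$\theta_j$ parallel to $X$, then
\begin{itemize}
\item[(i)] $\theta_1|_X,\dots,\theta_p|_X$ is a basis of $D(\CA^X,\mu^X)$;
\item[(ii)] for $Y\in\CA^X$ we have
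$\exp(\CA_Y,\mu_Y)=\{\pdeg\psi_1,\dots,\pdeg\psi_q,\ \mu^X(Y),\ 0,\dots,0\}$,
with $p-1$ zeros at the end.
\end{itemize}
\end{lemma}

\begin{proof}
If $\pi$ is surjective, then it has a graded section and its kernel is graded
free of rank $p$. This gives the adapted bases described in the statement.

Conversely, take an adapted basis. Choose coordinates
$x_1,\dots,x_q,y_1,\dots,y_p$ with the $x_k$ vanishing on $X$. Put
$Q_0=Q(\CA_X,\mu_X)$ and $Q_1=Q(\CA,\mu)/Q_0$. By Theorem \ref{thm:saito},
\[
\det(\psi_i(x_k))\cdot\det(\theta_j(y_k))\doteq Q_0Q_1 .
\]
The first factor is divisible by $Q_0$, by Theorem \ref{thm:saito} applied to
the $\psi_i$ and a basis of $X$ in $D(\CA_X,\mu_X)$. Up to a scalar, the second
factor does not depend on the choice of the $y_k$. Any $\alpha_H$ with
$H\not\supseteq X$ can serve as $y_1$, so the second factor is divisible by
$Q_1$. Hence
\[
\det(\psi_i(x_k))\doteq Q_0\quad\text{and}\quad\det(\theta_j(y_k))\doteq Q_1 .
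\]
The first equality shows that the $\pi(\psi_i)$ form a basis of $F$, so $\pi$ is
surjective. Since $Q_1|_X\doteq Q(\CA^X,\mu^X)$, the second equality and
\eqref{eq:div} give (i). For (ii), pick $v\in X\setminus Y$. By Theorem
\ref{thm:saito}, the $\psi_i$, the derivation $Q_Y\cdot v$ and a basis of $Y$
together form a basis of $D(\CA_Y,\mu_Y)$.
\end{proof}

\begin{proposition}
\label{prop:modular}
Let $X$ be a modular flat of a free arrangement $\CA$. Then $X$ is split for
$(\CA,\one)$, and $\kappa_X(Y)=\one^X(Y)=|\CA_Y|-|\CA_X|$ for all $Y\in\CA^X$.
\end{proposition}

\begin{proof}
We prove that $\pi$ is surjective, that is, $D(\CA_X)=D(\CA)+S\cdot X$, by
induction on the rank of $\CA$. Factoring out the center, we may assume that
$\CA$ is essential. If $q\le1$, then $F$ is generated by the image of the Euler
derivation. So let $q\ge2$.

Let $\fp\ne S_+$ be a prime of $S$, and let $Z$ be the intersection of all
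$H\in\CA$ with $\alpha_H\in\fp$. Then $Z\neq0$, so the free arrangement $\CA_Z$
has smaller rank than $\CA$. As $X$ is modular in $\CA$, the subspace $X+Z$ is a
modular flat of $\CA_Z$. By induction, and because $Z\subseteq D(\CA_Z)$,
\[
D(\CA_{X+Z})=D(\CA_Z)+S\cdot(X+Z)=D(\CA_Z)+S\cdot X .
\]
We have $D(\CA)_\fp=D(\CA_Z)_\fp$, and $D(\CA_X)_\fp=D(\CA_{X+Z})_\fp$ because
$\CA_X\cap\CA_Z=\CA_{X+Z}$. Hence $\pi_\fp$ is surjective.

Suppose that $\pi$ is not surjective. Then its cokernel has support $\{S_+\}$.
So the ideal of maximal minors of the $q\times\ell$ matrix of $\pi$ has radical
$S_+$, and hence height $\ell$. But a proper ideal of maximal minors of such a
matrix has height at most $\ell-q+1$, by \cite[Thm.~13.10]{M}. This contradicts
$q\ge2$. Thus $X$ is split.

The parallel members of an adapted basis lie in $N_X$, and they span a direct
summand of $E$ of rank $p$. By Proposition \ref{prop:kernel}(i), this summand is
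$K(\CA,X)$. Comparing with Lemma \ref{lem:split}(i) gives $\kappa_X=\one^X$.
\end{proof}

\section{Proofs of Theorems \ref{thm:reflection} and \ref{thm:split}}
\label{sec:proofs}

\subsection{Split Subspaces}

\begin{proof}[Proof of Theorem \ref{thm:split}]
We use induction on $\ell$ and, for fixed $\ell$, on $\sum_H\mu(H)$. The cases
$\mu=0$ and $X=0$ are trivial. Otherwise choose $H=\ker\alpha$ such that
$(\CA,\mu')$ and $(\CA^H,\mu^*)$ are inductively free. We keep the notation
$p$, $q$, $\pi$, $F$ of Section \ref{sec:filtrations}.

\medskip
\emph{Case 1: $X\not\subseteq H$.}
Put $Y=X\cap H$. The module $F$ is the same for $\mu$ and $\mu'$, and
$D(\CA,\mu)\subseteq D(\CA,\mu')$. So by Lemma \ref{lem:split}, $X$ is split for
$(\CA,\mu')$, and the same $\psi_1,\dots,\psi_q\in D(\CA,\mu)$ can be used in
adapted bases for both multiplicities. By Theorem \ref{thm:saito}, the inclusion
between the two modules of parallel derivations has determinant $\alpha$. Lemma
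\ref{lem:index} now gives adapted bases
\[
\psi_1,\dots,\psi_q,\theta_1,\dots,\theta_p\ \text{ of }D(\CA,\mu'),\qquad
\psi_1,\dots,\psi_q,\alpha\theta_1,\theta_2,\dots,\theta_p\ \text{ of }D(\CA,\mu).
\]
By Theorem \ref{thm:ATW}, the restrictions of
$\psi_1,\dots,\psi_q,\theta_2,\dots,\theta_p$ to $H$ form a basis of
$D(\CA^H,\mu^*)$. The last $p-1$ of them are parallel to $Y$, so $Y$ is split
for $(\CA^H,\mu^*)$. By induction and Lemma \ref{lem:split}(i),
$\theta_2|_Y,\dots,\theta_p|_Y$ is a basis for an inductively free
multiarrangement in $Y$.

Also by induction, $(\CA^X,(\mu')^X)$ is inductively free. It has basis
$\theta_1|_X,\dots,\theta_p|_X$, and all but the first of these lie in
$D(\CA^X,\mu^X)$. The multiplicities $(\mu')^X\le\mu^X$ differ only at $Y$. So
Lemma \ref{lem:filtration} shows that $(\CA^X,\mu^X)$ is inductively free.

\medskip
\emph{Case 2: $X\subseteq H$.}
The inclusion $F\subseteq F':=D(\CA_X,\mu'_X)/S\cdot X$ has determinant
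$\alpha$. By Lemmas \ref{lem:index} and \ref{lem:split}, there is an adapted
basis $\psi_1,\dots,\psi_q,\theta_1,\dots,\theta_p$ of $D(\CA,\mu)$ with
$\pi(\psi_1)\in\alpha F'$. Denote restriction to $H$ by a bar. Then
$\bar\psi_1$ is parallel to $X$.

By Theorem \ref{thm:ATW}, the $\ell$ homogeneous derivations $\bar\psi_i$,
$\bar\theta_j$ generate $D(\CA^H,\mu^*)$, which is free of rank $\ell-1$. So we
obtain a basis by omitting a suitable one of them.

Suppose that some $\bar\psi_i$ can be omitted. Then $X$ is split for
$(\CA^H,\mu^*)$. By Lemma \ref{lem:split}(i), the derivations $\theta_j|_X$ form
a basis for both $(\CA^X,\mu^X)$ and $(\CA^X,(\mu^*)^X)$. Hence these
multiarrangements coincide, and we are done by induction.

Otherwise, after renumbering the $\theta_j$,
\begin{equation}
\label{eq:adapted}
\bar\psi_2,\dots,\bar\psi_q,\qquad\bar\psi_1,\bar\theta_2,\dots,\bar\theta_p
\end{equation}
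is a basis of $D(\CA^H,\mu^*)$. Its last $p$ members are parallel to $X$, so $X$
is again split for $(\CA^H,\mu^*)$. Put $\nu:=(\mu^*)^X$. By induction
$(\CA^X,\nu)$ is inductively free, and it has basis
\begin{equation}
\label{eq:nubasis}
\psi_1|_X,\ \theta_2|_X,\ \dots,\ \theta_p|_X .
\end{equation}
As $\bar\theta_1$ is parallel to $X$, \eqref{eq:div} shows that also
$\theta_1|_X\in D(\CA^X,\nu)$. Thus $D(\CA^X,\mu^X)\subseteq D(\CA^X,\nu)$, and
so $\nu\le\mu^X$ by Theorem \ref{thm:saito}. We verify the remaining hypothesis
of Lemma \ref{lem:filtration} for the basis \eqref{eq:nubasis}. Fix $Y\in\CA^X$
with $\nu(Y)<\mu^X(Y)$. The point is that $Y$, too, is split for
$(\CA^H,\mu^*)$.

Put $d_i=\pdeg\psi_i$. Lemma \ref{lem:split}(ii), applied to $(\CA,\mu)$ and to
the basis \eqref{eq:adapted}, gives
\begin{align*}
\exp(\CA_Y,\mu_Y)&=\{d_1,d_2,\dots,d_q,\ \mu^X(Y),\ 0,\dots,0\},\\
\exp((\CA^H)_Y,(\mu^*)_Y)&=\{d_2,\dots,d_q,\ \nu(Y),\ 0,\dots,0\},
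\end{align*}
each with $p-1$ zeros at the end. Both $(\CA_Y,\mu_Y)$ and $(\CA_Y,\mu'_Y)$ are
free, so the second multiset is contained in the first, by Theorem
\ref{thm:ATW}. Since $\nu(Y)\ne\mu^X(Y)$, we conclude that $\nu(Y)=d_1$.

Choose $\beta\in H^*$ with $X\cap\ker\beta=Y$. Let $P$ be the polynomial $Q_Y$
of \eqref{eq:div}, formed for $(\CA^H,\mu^*)$. It has degree $\nu(Y)=d_1$, and
$P|_X\doteq\alpha_Y^{\nu(Y)}$. By \eqref{eq:div},
\[
\bar\psi_1(\beta)=\gamma P\quad\text{and}\quad
\bar\theta_j(\beta)=f_jP\quad(2\le j\le p),
\]
with $\gamma\in\BBK$ and homogeneous polynomials $f_j$. Since
$\theta_j|_X\in D(\CA^X,\mu^X)$ and $\mu^X(Y)>\nu(Y)$, each $f_j$ vanishes on
$Y$. If $\gamma$ were $0$, the determinant of \eqref{eq:nubasis} would be
divisible by $\alpha_Y^{\nu(Y)+1}$, contrary to Theorem \ref{thm:saito}. So
$\gamma\ne0$, and in \eqref{eq:adapted} we may replace each $\bar\theta_j$ by
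\[
\tilde\theta_j:=\bar\theta_j-\gamma^{-1}f_j\bar\psi_1 .
\]
These $p-1$ derivations are parallel to $X$ and annihilate $\beta$, so they are
parallel to $Y$. Thus $Y$ is split for $(\CA^H,\mu^*)$. By induction and Lemma
\ref{lem:split}(i), the derivations $\tilde\theta_j|_Y=\theta_j|_Y$, for
$2\le j\le p$, form a basis for an inductively free multiarrangement in $Y$.
Lemma \ref{lem:filtration} now shows that $(\CA^X,\mu^X)$ is inductively free.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:modular}]
Part (i) follows from Proposition \ref{prop:modular}, Lemma \ref{lem:split} and
Theorem \ref{thm:split}. For (ii), if $(\CA,\mu)$ is free and $H$ is locally
heavy, then by \cite[Prop.~3.1]{AK} some $\theta\in D(\CA,\mu)$ satisfies
$\theta(\alpha_H)=\alpha_H^{\mu(H)}$. This says that $\pi$ is surjective for
$X=H$. So $H$ is split, and Theorem \ref{thm:split} applies.
\end{proof}

\subsection{Coxeter Groups}
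\label{ssect:coxeter}
Let $\CA$ be a Coxeter arrangement, $X\in L(\CA)$ and $Y\in\CA^X$. Since
$\dim X=\dim Y+1$, exactly one irreducible factor of the parabolic subgroup
$W_Y$ fails to fix $X$ pointwise. Let $h(X,Y)$ be its Coxeter number.

\begin{proposition}
\label{prop:coxeter}
Let $\CA$ be an irreducible Coxeter arrangement with Coxeter number $h$. Let
$X\in L(\CA)$ and $\exp\CA^X=\{b_1,\dots,b_p\}$. Then $\kappa_X(Y)=h(X,Y)-1$ for
all $Y\in\CA^X$, and $(\CA^X,\kappa_X)$ is free with exponents
$\{h-b_1,\dots,h-b_p\}$.
\end{proposition}

\begin{proof}
Let $\rho:E\to D(\CA^X)$ be the restriction map. It is surjective at every prime
of $R$ of height at most $1$. Indeed, there we may replace $\CA$ by $\CA_X$ or by
some $\CA_Y$, and then the constant derivations and the Euler derivation of
$\CA$ restrict to generators. So the cokernel $C$ of $\rho$ satisfies
$\Hom_R(C,R)=\Ext^1_R(C,R)=0$. Therefore $\rho^*$ identifies $D(\CA^X)^*$ with
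the annihilator $L\subseteq E^*$ of $\ker\rho$. This is a saturated submodule of
rank $p$.

The map $\Phi$ of Theorem \ref{thm:AY} induces an isomorphism
$\bar\Phi:E^*\to E$. We claim that $\bar\Phi(L)=K(\CA,X)$. Both sides are
saturated of rank $p$. Let $z_1,\dots,z_p\in V^*$ restrict to a basis of $X^*$.
The classes of the $dz_i$ in $E^*$ are independent elements of $L$. So it
suffices to show that $\Phi(dz_i)\in N_X$. We know that
\[
\Phi(dz_i)\in D(\CA,2\cdot\one)\subseteq D(\CA_X,2\cdot\one).
\]
Now $\CA_X$ is the product of the empty arrangement in $X$ and of irreducible
Coxeter arrangements $\CB$. If $\CB$ has Coxeter number $h'$, then
$D(\CB,2\cdot\one)$ is generated in degree $h'$, by Theorem \ref{thm:AY}, while
$D(\CB)$ is generated in degrees at most $h'-1$. So the generators of
$D(\CB,2\cdot\one)$ lie in $I\cdot D(\CA_X)$. Hence
$D(\CA_X,2\cdot\one)\subseteq N_X$, and the claim follows.

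By Proposition \ref{prop:kernel}(i), $D(\CA^X,\kappa_X)$ is thus isomorphic to
$D(\CA^X)^*$ with degrees raised by $h$. This gives freeness and the exponents.
In particular, if $X$ is a line, then $K(\CA,X)$ is generated in degree $h-1$.
Apply this to the irreducible factor of $W_Y$ which does not fix $X$.
Proposition \ref{prop:kernel}(ii) then gives $\kappa_X(Y)=h(X,Y)-1$.
\end{proof}

\subsection{The Monomial Groups}
\label{ssect:monomial}
Fix $r\ge2$. We first introduce a family of multiarrangements which is closed
under the restrictions needed below. Let $p\ge1$, $a\in\BBZ_{\ge0}^p$,
$c\in\BBZ_{\ge0}$ and $s\in\{0,\dots,r\}^p$ be such that
\[
m_i:=r(c+a_i-1)+1+s_i\ge0\qquad(1\le i\le p).
\]
Let $\CM(a,c,s)$ be the multiarrangement in $\BBC^p$ with defining polynomial
\[
\prod_i y_i^{m_i}\prod_{i<j}(y_i^r-y_j^r)^{a_i+a_j+1}.
\]
Its underlying simple arrangement is $\CA^k_p(r)$, where $k$ is the number of
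non-zero $m_i$. Throughout, $\zeta$ denotes an arbitrary $r$-th root of unity.

Let $X$ be a flat of $\CA=\CA^T_\ell(r)$ of dimension $p\ge 1$. After rescaling
the coordinates by $r$-th roots of unity, there is a decomposition
$\{1,\dots,\ell\}=B_0\sqcup B_1\sqcup\dots\sqcup B_p$, with $B_0$ possibly
empty, such that $X$ is parametrized by $x_u=0$ for $u\in B_0$ and $x_u=y_i$ for
$u\in B_i$.

\begin{lemma}
\label{lem:kappamonomial}
We have $(\CA^X,\kappa_X)=\CM(a,c,s)$, where $c=|B_0|$, $a_i=|B_i|-1$ and
\[
s_i=\begin{cases}
\max\{0,\ r-|B_i\setminus T|\}&\text{if }B_0\subseteq T,\\
0&\text{otherwise.}
\end{cases}
\]
\end{lemma}

\begin{proof}
All hyperplanes $Y=\ker(y_i-\zeta y_j)$ belong to $\CA^X$. For such a $Y$, the
factor $\CA_1$ in Proposition \ref{prop:kernel}(ii) can be taken to be a Coxeter
arrangement of type $A_{a_i+a_j+1}$. So $\kappa_X(Y)=a_i+a_j+1$, by Proposition
\ref{prop:coxeter}.

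The hyperplane $Y=\ker y_i$ belongs to $\CA^X$ unless $B_0=\varnothing$ and
$B_i$ consists of a single element outside $T$. In that exceptional case
$m_i=0$, as required. In all other cases, Proposition \ref{prop:kernel}(ii)
allows us to discard the coordinates outside $B_0\cup B_i$. So assume that
$p=i=1$. Put $B=B_1$ and $n=|B|$, so that $\ell=c+n$. Let $y$ be one of the
coordinates $x_u$ with $u\in B$. Define
\[
g(t):=\int_0^t z^{rc}(z^r-y^r)^{n-1}\,dz,\qquad
\theta:=\sum_u g(x_u)\partial_u=\sum_{j=c}^{\ell-1}\gamma_j\,y^{r(\ell-1-j)}\xi_j .
\]
Here the $\gamma_j$ are rational numbers, with $\gamma_j:=0$ for $j<c$, and
\[
\gamma_{\ell-1}=\frac1{r(\ell-1)+1},\qquad
\gamma_{\ell-2}=-\frac{n-1}{r(\ell-2)+1}.
\]
The derivation $\theta$ lies in $D(\CA)$ and has degree $r(\ell-1)+1$.

We show that $\theta\in N_X$. The arrangement $\CA_X$ is the product of an
arrangement $\CA^{k}_c(r)$ on the coordinates in $B_0$ and the braid arrangement
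on those in $B$. The $B_0$-part of $\theta$ is an $S$-linear combination of the
derivations $\sum_{u\in B_0}x_u^{jr+1}\partial_u$ with $j\ge c$. Their degrees
exceed all exponents of $\CA^k_c(r)$, so they lie in $I\cdot D(\CA_X)$. Next,
$g(t)-g(y)$ is divisible by $(t-y)^n$. So the $B$-part of $\theta$ is the sum of
$g(y)\sum_{u\in B}\partial_u\in S\cdot X$ and an $S$-linear combination of the
derivations $\omega_j:=\sum_{u\in B}(x_u-y)^j\partial_u$ with $j\ge n$. Dividing
$(t-y)^j$ by $\prod_{u\in B}(t-x_u)$ with remainder shows that each such
$\omega_j$ is a combination of $\omega_0,\dots,\omega_{n-1}\in D(\CA_X)$ with
coefficients in $I$. Thus $\theta\in N_X$.

We now expand the class of $\theta$ in $E$ in the basis \eqref{eq:basis}. Let
$e_k$ be the $k$-th elementary symmetric polynomial in $x_1^r,\dots,x_\ell^r$.
The identity $\sum_{k=0}^\ell(-1)^ke_k\xi_{\ell-1-k}=0$ gives
\[
\xi_{\ell-1}=\sum_{k=1}^{\ell-1}(-1)^{k-1}e_k\,\xi_{\ell-1-k}
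+(-1)^{\ell-1}\Bigl(\prod_{u\notin T}x_u\Bigr)\psi .
\]
By homogeneity, the coefficients of $\xi_0,\dots,\xi_{\ell-2}$ in the class of
$\theta$ are divisible by $y^r$. If $\ell\ge2$, the coefficient of
$\xi_{\ell-2}$ is
\[
(\gamma_{\ell-2}+n\gamma_{\ell-1})\,y^r
=\frac{r(c-1)+1}{(r(\ell-1)+1)(r(\ell-2)+1)}\;y^r,
\]
which is non-zero because $r\ge2$. The coefficient of $\psi$ is
$\pm\gamma_{\ell-1}y^{|B\setminus T|}$ if $B_0\subseteq T$, and is $0$
otherwise. So the highest power of $y$ dividing the class of $\theta$ is
$y^{r-s_1}$. This also holds for $\ell=1$, where $B\subseteq T$ and $s_1=r$.

Since $K(\CA,X)$ is saturated of rank $1$, it is generated by the class of
$\theta$ divided by $y^{r-s_1}$. This generator has degree
$r(\ell-2)+1+s_1=m_1$.
\end{proof}

For $k\ge0$, let $G_k(t)$ be the termwise antiderivative of the Laurent
polynomial
\[
t^{r(c-1+k)}\prod_{j=1}^p(t^r-y_j^r)^{a_j}.
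\]
No logarithm occurs, because all exponents of $t$ are multiples of $r\ge2$.
Following \cite{FWY}, put $\eta_k:=\sum_iG_k(y_i)\partial_i$. Write
$y^s=\prod_i y_i^{s_i}$ and $|a|=\sum_i a_i$.

\begin{lemma}
\label{lem:integral}
The multiarrangement $\CM(a,c,s)$ is free with basis
$y^s\eta_0,\eta_1,\dots,\eta_{p-1}$.
\end{lemma}

\begin{proof}
Expanding the factor $(t^r-y_i^r)^{a_i}$ shows that
$G_k(y_i)\in y_i^{r(c-1+k+a_i)+1}\BBC[y_1,\dots,y_p]$. As $0\le s_i\le r$ and
$m_i\ge0$, the listed derivations are polynomial and map $y_i$ to a multiple of
$y_i^{m_i}$.

Since $G_k(\zeta t)=\zeta G_k(t)$, we have
\[
\eta_k(y_i-\zeta y_j)=G_k(y_i)-G_k(\zeta y_j)=\int_{\zeta y_j}^{y_i}G_k'(t)\,dt
\]
near a general point of $\ker(y_i-\zeta y_j)$. The integrand contains the factor
$(t-y_i)^{a_i}(t-\zeta y_j)^{a_j}$. So the integral vanishes to order at least
$a_i+a_j+1$ along this hyperplane. Thus all the listed elements are derivations
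of $\CM(a,c,s)$.

For independence, fix a point $y$ at which the $y_i^r$ are distinct and
non-zero. Suppose that $G=\sum_{k=0}^{p-1}\lambda_kG_k$, with
$\lambda_k\in\BBC$, vanishes at every $y_i$. As $G'$ vanishes to order at least
$a_i$ at $y_i$, the function $G$ vanishes there to order at least $a_i+1$. But
$G(t)=t^{r(c-1)+1}f(t^r)$ for a polynomial $f$ of degree less than $|a|+p$.
Hence $f=0$, and so all $\lambda_k$ are zero.

Finally, $\pdeg\eta_k=r(c-1+k+|a|)+1$. So the degrees of the listed derivations
add up to
\[
p\bigl(r(c-1+|a|)+1\bigr)+r\tbinom p2+\sum_i s_i ,
\]
which is the degree of the defining polynomial. Theorem \ref{thm:saito} applies.
\end{proof}

\begin{proposition}
\label{prop:monomial}
The following are equivalent:
\begin{itemize}
\item[(i)] $\CM(a,c,s)$ is inductively free;
\item[(ii)] its underlying simple arrangement is inductively free;
\item[(iii)] $r=2$, or at most two of the $m_i$ are zero.
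\end{itemize}
\end{proposition}

\begin{proof}
The equivalence of (ii) and (iii) is Theorem \ref{thm:AHR}.

Suppose that (iii) fails, so that $r\ge3$ and, say, $m_1=m_2=m_3=0$. Since
$m_i\ge1$ whenever $c+a_i\ge1$, we have $a_1=a_2=a_3=0$. So the localization at
$y_1=y_2=y_3=0$ is the simple arrangement $\CA^0_3(r)$, up to an empty factor.
By Theorems \ref{thm:AHR} and \ref{thm:local}, (i) fails.

Now assume (iii). We prove (i) for $\CM=\CM(a,c,s)$ by induction on $p$ and, for
fixed $p$, on the degree of the defining polynomial. We may assume that $p\ge2$.
For $c\ge1$ we have $\CM(a,c,0)=\CM(a,c-1,(r,\dots,r))$. So we may also assume
that $c=0$ or $s\ne0$. Let $\varepsilon_i$ denote the $i$-th unit vector, and let
a hat indicate that the $i$-th entry of a vector is omitted.

\medskip
\emph{Case 1: there is an $i$ with $s_i\ge1$ and $c+a_i\ge1$.}
Then $m_i\ge2$. So $\CM':=\CM(a,c,s-\varepsilon_i)$, which is the deletion of
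$\CM$ at $\ker y_i$, again satisfies (iii) and is inductively free. It has basis
$y^{s-\varepsilon_i}\eta_0,\eta_1,\dots,\eta_{p-1}$, and all but the first of
these are derivations of $\CM$.

On $\ker y_i$, the integrand of $\eta_k$ becomes
$t^{r(c+a_i+k-1)}\prod_{j\ne i}(t^r-y_j^r)^{a_j}$. So $\eta_1,\dots,\eta_{p-1}$
restrict to the basis of $\CM(\hat a,c+a_i+1,0)$ given by Lemma
\ref{lem:integral}. In this multiarrangement every coordinate hyperplane has
positive multiplicity, so it is inductively free by induction on $p$. Lemma
\ref{lem:filtration} shows that $\CM$ is inductively free.

\medskip
\emph{Case 2: there is no such $i$, and $a\ne0$.}
By our normalization, $c=0$. Choose $i$ with $a_i\ge1$; then $s_i=0$. Put
\[
\CM':=\CM(a-\varepsilon_i,\,0,\,s+r\varepsilon_i).
\]
It has the same numbers $m_1,\dots,m_p$ as $\CM$, and arises from $\CM$ by
lowering the multiplicity of each $\ker(y_i-\zeta y_j)$, $j\neq i$, by $1$. So
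$\CM'$ is inductively free by induction. Denote its basis from Lemma
\ref{lem:integral} by $y^sy_i^r\eta'_0,\eta'_1,\dots,\eta'_{p-1}$. Comparing
integrands gives $\eta_k=\eta'_{k+1}-y_i^r\eta'_k$ for $k\ge0$. Therefore
\[
\eta_1',\quad y^s\eta_0,\ \eta_1,\ \dots,\ \eta_{p-2}
\]
is another homogeneous basis for $\CM'$, and all its members except $\eta_1'$
are derivations of $\CM$.

Restrict these $p-1$ derivations to $\ker(y_i-\zeta y_j)$, using the $y_l$ with
$l\ne i$ as coordinates. There $y_i^r=y_j^r$, and $y^s$ does not involve $y_i$.
So we obtain the basis of $\CM(b,0,\hat s)$ given by Lemma \ref{lem:integral},
where $b$ arises from $\hat a$ by replacing $a_j$ by $a_i+a_j$. In this
multiarrangement $\ker y_j$ has multiplicity $m_j+ra_i>0$, and every other
$\ker y_l$ has multiplicity $m_l$. Hence it satisfies (iii), and it is
inductively free by induction on $p$. By Lemma \ref{lem:filtration}, so is
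$\CM$.

\medskip
\emph{Case 3: there is no such $i$, and $a=0$.}
Again $c=0$, so each $m_i=1-r+s_i$ is $0$ or $1$. Thus $\CM$ is a simple
arrangement, and it is inductively free by (ii).
\end{proof}

\subsection{Completion of the Classification}

\begin{proof}[Proof of Theorem \ref{thm:reflection}]
The arrangement $\CA$ is free, see \S\ref{ssect:refl}. If $\codim X=0$, then
$\kappa_X=\one$ and there is nothing more to prove. If $\codim X=1$, then
$\kappa_X$ is Ziegler's multiplicity, by Proposition \ref{prop:modular}, and we
apply Ziegler's theorem and Theorem \ref{thm:known}(i). If $\dim X\le2$, then
both $\CA^X$ and $(\CA^X,\kappa_X)$ are inductively free.

So let $\codim X\ge2$ and $\dim X\ge3$. Then $W$ has rank at least $5$. The
exceptional groups of rank at least $5$ are $E_6$, $E_7$, $E_8$, $G_{33}$ and
$G_{34}$, and these are excluded by hypothesis. Hence $W$ is a symmetric group
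or $W=G(r,e,n)$ with $r\ge2$. In the second case $\CA\cong\CA^T_\ell(r)$ for
some $T$ and $\ell$, and the result follows from Lemmas \ref{lem:kappamonomial}
and \ref{lem:integral} and Proposition \ref{prop:monomial}.

In the first case $\CA$ and $\CA^X$ are braid arrangements, so $\CA^X$ is
inductively free. Suppose that $X$ corresponds to a set partition with blocks of
sizes $a_1+1,\dots,a_p+1$. By Proposition \ref{prop:coxeter},
$(\CA^X,\kappa_X)$ is defined by $\prod_{i<j}(y_i-y_j)^{a_i+a_j+1}$, up to an
empty factor. This is the localization of $\CM(a,1,0)$, for $r=2$, at the line
$y_1=\dots=y_p$. It is inductively free by Proposition \ref{prop:monomial} and
Theorem \ref{thm:local}.
\end{proof}

Corollary \ref{cor:list} follows, because by \cite[Thm.~1.2]{AHR} its three
cases are exactly those in which $\CA(W)^X$ is inductively free.

We end with the example announced after Question \ref{qu:main}. It shows that
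modularity cannot be omitted from Corollary \ref{cor:modular}(i), and that
Theorem \ref{thm:reflection} does not extend to all inductively free
arrangements.

\begin{example}
\label{ex:graph}
Let $\CA$ be the arrangement in $\BBC^6$ defined by
\[
(x_5-x_1)(x_5-x_2)(x_6-x_3)(x_6-x_4)\prod_{1\le i<j\le4}(x_i-x_j).
\]
It is the arrangement of a chordal graph, so it is supersolvable and hence
inductively free. Let $X$ be given by $x_5=x_1$ and $x_6=x_3$. Then $\CA^X$ is
the braid arrangement in $x_1,\dots,x_4$. The factor $\CA_1$ in Proposition
\ref{prop:kernel}(ii) is of type $A_2$ for $Y=\ker(x_1-x_2)$ and for
$Y=\ker(x_3-x_4)$, and of type $A_1$ otherwise. By Proposition
\ref{prop:coxeter}, $\kappa_X$ equals $2$ on these two hyperplanes and $1$ on the
other four.

The deletion at $\ker(x_3-x_4)$ is free with exponents $\{0,2,2,3\}$, by
\cite[Prop.~5.2]{ATW08}. The Euler restriction to this hyperplane consists of
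three hyperplanes of multiplicity $2$. If $(\CA^X,\kappa_X)$ were free, then by
Lemma \ref{lem:index} and Theorem \ref{thm:ATW}, three of the numbers $0,2,2,3$
would add up to $6$. They do not, so $(\CA^X,\kappa_X)$ is not free.
\end{example}

\begin{thebibliography}{HMRS19}

\bibitem[AK22]{AK}
T.~Abe and L.~K\"uhne, \emph{Locally heavy hyperplanes in multiarrangements},
J. Pure Appl. Algebra \textbf{226} (2022); arXiv:1906.02188.

\bibitem[ANN09]{ANN}
T.~Abe, K.~Nuida, and Y.~Numata, \emph{Signed-eliminable graphs and free
multiplicities on the braid arrangement}, J. Lond. Math. Soc. (2) \textbf{80}
(2009), 121--134.

\bibitem[ATW07]{ATW07}
T.~Abe, H.~Terao, and M.~Wakefield, \emph{The characteristic polynomial of a
multiarrangement}, Adv. Math. \textbf{215} (2007), 825--838.

\bibitem[ATW08]{ATW08}
T.~Abe, H.~Terao, and M.~Wakefield, \emph{The Euler multiplicity and
addition-deletion theorems for multiarrangements}, J. Lond. Math. Soc. (2)
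\textbf{77} (2008), 335--348.

\bibitem[AY09]{AY}
T.~Abe and M.~Yoshinaga, \emph{Coxeter multiarrangements with quasi-constant
multiplicities}, J. Algebra \textbf{322} (2009), 2839--2847; arXiv:0708.3228.

\bibitem[AHR14]{AHR}
N.~Amend, T.~Hoge, and G.~R\"ohrle, \emph{On inductively free restrictions of
reflection arrangements}, J. Algebra \textbf{418} (2014), 197--212.

\bibitem[BD25]{BD}
O.~Bernardi and T.~Douvropoulos, \emph{Deformations of restricted reflection
arrangements}, S\'em. Lothar. Combin. \textbf{93B} (2025), Art.~106, 12 pp.

\bibitem[FWY23]{FWY}
M.~Feigin, Z.~Wang, and M.~Yoshinaga, \emph{Integral expressions for derivations
of multiarrangements}, arXiv:2309.01287.

\bibitem[HMRS19]{HMRS}
T.~Hoge, T.~Mano, G.~R\"ohrle, and C.~Stump, \emph{Freeness of multi-reflection
arrangements via primitive vector fields}, Adv. Math. \textbf{350} (2019),
63--96.

\bibitem[HR13]{HR13}
T.~Hoge and G.~R\"ohrle, \emph{Reflection arrangements are hereditarily free},
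Tohoku Math. J. (2) \textbf{65} (2013), 313--319.

\bibitem[HR18]{HR18}
T.~Hoge and G.~R\"ohrle, \emph{Inductive freeness of Ziegler's canonical
multiderivations for reflection arrangements}, J. Algebra \textbf{512} (2018),
357--381; arXiv:1705.02767.

\bibitem[HR22]{HR24}
T.~Hoge and G.~R\"ohrle, \emph{Inductive freeness of Ziegler's canonical
multiderivations}, arXiv:2204.09540.

\bibitem[HRS15]{HRS}
T.~Hoge, G.~R\"ohrle, and A.~Schauenburg, \emph{Inductive and recursive freeness
of localizations of multiarrangements}, arXiv:1501.06312.

\bibitem[HRW22]{HRW}
T.~Hoge, G.~R\"ohrle, and S.~Wiesner, \emph{Inductive freeness of Ziegler's
canonical multiderivations for restrictions of reflection arrangements},
arXiv:2210.00436.

\bibitem[JT84]{JT}
M.~Jambu and H.~Terao, \emph{Free arrangements of hyperplanes and supersolvable
lattices}, Adv. Math. \textbf{52} (1984), 248--258.

\bibitem[Mat86]{M}
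H.~Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem[OT92]{OT}
P.~Orlik and H.~Terao, \emph{Arrangements of hyperplanes}, Grundlehren Math.
Wiss., vol.~300, Springer-Verlag, 1992.

\bibitem[OT93]{OT93}
P.~Orlik and H.~Terao, \emph{Coxeter arrangements are hereditarily free},
Tohoku Math. J. (2) \textbf{45} (1993), 369--383.

\bibitem[Zie89]{Z}
G.~M. Ziegler, \emph{Multiarrangements of hyperplanes and their freeness},
Singularities (Iowa City, IA, 1986), Contemp. Math., vol.~90, Amer. Math. Soc.,
1989, pp.~345--359.

\end{thebibliography}

\end{document}
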